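\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\O}{\mathcal O}
\renewcommand{\arraystretch}{1.25}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\EC}{\mathcal{EC}}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\ttil}{\tilde t}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\rk}{rk}

\begin{document}

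\title[Moduli of curves on Enriques surfaces via elliptic pencils]{Moduli of curves on Enriques surfaces\\ via elliptic pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto, Dedieu, Galati and Knutsen found the number of moduli of every component of the space of smooth curves on Enriques surfaces, and showed that most components map birationally onto their images in the moduli space of Prym curves. We give a short proof of these results, based on the differentials of elliptic pencils.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A general curve of large genus on a $K3$ surface determines that surface \cite{clm}, and the exceptions in low genus are tied to Fano threefolds \cite{beau}. For Enriques surfaces the corresponding problem splits into many cases, since polarized Enriques surfaces of a given genus form several families. After work of Verra in genus $6$ \cite{Ve}, the number of moduli was found for all families by Ciliberto, Dedieu, Galati and Knutsen \cite{source}. The purpose of this paper is to give a simpler proof of their theorems.

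We work over $\CC$. For an ample line bundle $H$ on an Enriques surface $S$, let $\phi(H)$ be the least degree of $H$ on a nonzero effective divisor of square zero. Let $\E_{g,\phi}$ be the moduli space of pairs $(S,H)$ with $H^2=2g-2$ and $\phi(H)=\phi$, and $\EC_{g,\phi}$ that of triples $(S,H,C)$ with $C\in|H|$ smooth. The irreducible components of the two spaces correspond to each other and have dimensions $10$ and $g+9$ respectively; their labels are recalled in \S\ref{sec:pol}. Sending $(S,H,C)$ to the Prym curve $(C,\omega_S|_C)$, or just to $C$, defines the moduli maps
\[
\chi_{g,\phi}:\EC_{g,\phi}\longrightarrow\R_g,\qquad c_{g,\phi}:\EC_{g,\phi}\longrightarrow\M_g .
\]
The following are Theorems 1--3 of \cite{source}.

\begin{theorem}\label{thm1}
Let $\phi\geq3$. On the ten components below, a general fiber of $\chi_{g,\phi}$ has the dimension shown. On every other component of $\EC_{g,\phi}$, the map $\chi_{g,\phi}$ is generically injective.\\[2mm]
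\resizebox{\linewidth}{!}{$
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}\hline
\EC_{7,3}&\EC_{9,3}^{(II)}&\EC_{9,4}^{+}&\EC_{9,4}^{-}&\EC_{10,3}^{(II)}&\EC_{13,3}^{(II)}&
\EC_{13,4}^{(II)^+}&\EC_{13,4}^{(II)^-}&\EC_{17,4}^{(IV)^+}&\EC_{17,4}^{(IV)^-}\\\hline
1&1&3&0&2&1&1&0&1&0\\\hline
\end{array}$}
\end{theorem}

\begin{theorem}\label{thm2}
If $g\geq10$, then $\chi_{g,2}$ is generically finite on every component. On the components with $g\leq9$, a general fiber has the dimension shown.\\[2mm]
\resizebox{\linewidth}{!}{$
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
\EC_{3,2}&\EC_{4,2}&\EC_{5,2}^{(I)}&\EC_{5,2}^{(II)^+}&\EC_{5,2}^{(II)^-}&\EC_{6,2}&
\EC_{7,2}^{(I)}&\EC_{7,2}^{(II)}&\EC_{8,2}&\EC_{9,2}^{(I)}&\EC_{9,2}^{(II)^+}&\EC_{9,2}^{(II)^-}\\\hline
6&4&3&6&4&2&1&3&0&0&2&1\\\hline
\end{array}$}
\end{theorem}

\begin{theorem}\label{thm3}
General fibers of $\chi_{g,1}$ and $c_{g,1}$ have dimension $\max\{10-g,0\}$. In particular, the image of $c_{g,1}$ is dense in the hyperelliptic locus for $g\leq10$, and $c_{g,1}$ is generically finite for $g\geq10$.
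\end{theorem}

As in \cite{source}, the starting point is that the fiber dimension equals $h^1(\T_S(-H))$ for general $(S,H)$. In that paper this number is bounded above on the $K3$ cover, by a case analysis over infinite families of isotropic decompositions. The exact values then require extensions to Enriques--Fano threefolds, specializations to reducible curves on nodal surfaces, and the study of special loci in $\R_g$ made in \cite{prym}. Injectivity is deduced from gonality estimates and the extension theorem of \cite{cds}, which rests on \cite{abs}.

None of these ingredients is needed here. Instead we use the twisted $1$-forms given by the differentials of elliptic pencils.
\begin{itemize}
\item Three such forms give a two-term resolution of $\T_S$ by sums of line bundles. It lives on $S$ itself, so it distinguishes $H$ from $H+K_S$. Vanishing persists when a half-fiber is added to $H$, so the general case reduces to Riemann--Roch for five classes.
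\item A fourth form shows that the Gaussian map of the $K3$ cover is surjective. Injectivity follows by an elementary argument.
\item For combinations of two half-fibers we use the zero scheme of a single form. Two classes also require the model of the $K3$ cover in $\PP^5$.
\end{itemize}
Besides standard facts on curves and surfaces, we quote Saint-Donat's theorems \cite{SD} and the description in \cite{cdgk} of the components appearing in the statements. No result of \cite{source} is assumed.

Several ideas are borrowed. The resolution is the normal sequence of the model of the $K3$ cover in $(\PP^1)^3$. This model appears in the work of Borisov and Nuer \cite{BN}, who study $\Omega_S$ with respect to the polarization $\Delta$ of degree $10$; we claim no novelty for the model or for the vanishing when $H=\Delta$. The passage from Gaussian maps to uniqueness of the surface follows Wahl \cite{Wa}, L'vovsky \cite{Lv} and Ciliberto, Lopez and Miranda \cite{clm,clm2}. The normal form in Lemma \ref{lem:list} is equivalent to Knutsen's fundamental presentation \cite{Kn}. Totaro \cite{To} studies $H^1(\Omega^1\otimes L)$ on $K3$ surfaces by restricting to curves and through the singular fibers of an elliptic pencil. Finally, the models as a double quadric and as an intersection of three quadrics, and the parity coming from the symmetry between $H$ and $H+K_S$, are already exploited in \cite{source}.

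Sections \ref{sec:pol}--\ref{sec:tools} contain the preliminaries and the cohomological tools. Theorem \ref{thm1} is proved in \S\ref{sec:three}, and Theorems \ref{thm2} and \ref{thm3} in \S\ref{sec:low}.

\section{Polarized Enriques surfaces}\label{sec:pol}

Let $\pi:X\to S$ be the $K3$ cover and $\iota$ its involution. For a divisor $D$ on $S$ we write $\O_X(D)=\pi^*\O_S(D)$, so that $H^i(X,D)=H^i(S,D)\oplus H^i(S,D+K_S)$. Intersection numbers of such divisors are computed on $S$. Linear and numerical equivalence are denoted by $\sim$ and $\equiv$. For $H$ ample, set
\[
t(H)=h^1(\T_S(-H)),\qquad
\ttil(H)=t(H)+t(H+K_S)=h^1(\T_X(-H))=h^1(\Omega_X(H)).
\]

\emph{From now on $S$ is very general.} By this we mean that $\Pic X=\pi^*\Pic S$ and that, for every ample $H$, the number $t(H)$ takes its generic value on the component containing $(S,H)$. All line bundles extend over the Kuranishi family of an Enriques surface. Hence, by the theory of periods \cite[VIII.19--21]{BHPV} and semicontinuity, these conditions hold off countably many proper closed subsets of each component of $\E_{g,\phi}$.

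The lattice $\Pic X$ is then $\Num S$ with its form doubled. In particular neither $X$ nor $S$ contains a smooth rational curve, and effective divisors are nef. A \emph{half-fiber} is an effective divisor of square zero that is primitive in $\Num S$. Numerically distinct half-fibers meet positively. A class $D$ with $D^2\geq0$ and positive degree on some nef class is ample if $D^2>0$, and is numerically a positive multiple of a half-fiber if $D^2=0$.

Let $E$ be a half-fiber. Then $\O_X(E)$ defines an elliptic fibration $f_E:X\to\PP^1$, whose fibers are integral because $X$ has no $(-2)$-curves. Generators $s_0$ of $H^0(S,E)$ and $s_1$ of $H^0(S,E+K_S)$ form a basis of $H^0(X,E)$. The differential of $f_E$ is anti-invariant under $\iota$, so it is a section
\[
\theta_E=s_0\,ds_1-s_1\,ds_0\in H^0(\Omega_S(2E+K_S))\subset H^0(\Omega_X(2E)).
\]
For every $D$ there is an exact sequence
\begin{equation}\label{eq:pencil}
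0\longrightarrow\O_X(D-2E)\longrightarrow H^0(X,E)\otimes\O_X(D-E)\longrightarrow\O_X(D)\longrightarrow0,
\end{equation}
whose coboundary is the product with a generator $\xi_E$ of $H^1(X,-2E)\simeq\CC$. Counting monomials in $s_0,s_1$ gives $h^0(S,2jE)=j+1$ and $h^0(S,2jE+K_S)=j$ for $j\geq0$. Riemann--Roch and Kodaira vanishing now yield
\begin{equation}\label{eq:RR}
\bigl(h^0(S,D),\,h^1(S,D)\bigr)=
\begin{cases}
(0,\ -\tfrac12D^2-1)&\text{if }D^2<0,\\
(\tfrac12D^2+1,\ 0)&\text{if $D$ is ample, $D\equiv E$ or $D\sim2E+K_S$.}
\end{cases}
\end{equation}

\begin{thm}[Saint-Donat \cite{SD}]\label{thm:SD}
Let $L$ be an ample line bundle on a $K3$ surface with $L^2\geq4$. Assume that no elliptic curve has $L$-degree $\leq2$ and that $L$ is not twice a class of square $2$. Then $L$ defines a projectively normal embedding. If moreover $L^2=8$ and no elliptic curve has $L$-degree $3$, the image is a complete intersection of three quadrics.
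\end{thm}

On our $X$, the first assertion applies to $\O_X(D)$ for all ample $D$ with $\phi(D)\geq2$. The second applies if in addition $D^2=4$.

An \emph{isotropic sequence} consists of half-fibers $E_1,\dots,E_{10}$ with $E_i\cdot E_j=1$ for $i\neq j$. Such sequences exist, and $E_1+\dots+E_{10}\sim3\Delta$ for a divisor $\Delta$ with $\Delta^2=10$ and $\Delta\cdot E_i=3$; see \cite[Cor.~2.5.5]{cd} or \cite[\S3]{cdgk}. We put
\[
\Sigma_n=E_1+\dots+E_n,\qquad E_{i,j}=\Delta-E_i-E_j,\qquad A=\Delta-E_{10},\qquad\theta_i=\theta_{E_i}.
\]
Each $E_{i,j}$ is a half-fiber, of degree $2$ on $E_i$ and $E_j$ and of degree $1$ on the other $E_k$. Note that $A=E_i+E_{i,10}$ for all $i\leq9$, and that $\phi(A)=\phi(\Sigma_3)=2$.

\begin{table}[ht]
\[
\begin{array}[t]{|l|l|}\hline
\text{component}&\text{class of }H\\\hline
\E_{k+1,1}&kE_1+E_2,\ k\geq1\\
\E_{2k+2,2}&kE_1+E_2+E_3,\ k\geq1\\
\E_{3,2}&A=E_1+E_{1,10}\\
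\E_{2k+1,2}^{(I)}&kE_1+E_{1,10},\ k\geq2\\
\E_{2k+1,2}^{(II)}&kE_1+2E_2,\ k\geq2\\
\E_{7,3}&\Sigma_4\\\hline
\end{array}
\qquad
\begin{array}[t]{|l|l|}\hline
\text{component}&\text{class of }H\\\hline
\E_{9,3}^{(II)}&2E_1+2E_2+E_3\\
\E_{9,4}&2A\\
\E_{10,3}^{(II)}&3E_1+3E_2\\
\E_{13,3}^{(II)}&4E_1+3E_2\\
\E_{13,4}^{(II)}&2\Sigma_3\\
\E_{17,4}^{(IV)}&4E_1+4E_2\\\hline
\end{array}
\]
\caption{The components occurring in Theorems \ref{thm1}--\ref{thm3}.}\label{tab:comp}
\end{table}

We use the following from \cite[Thm.~1.1, Cor.~1.3 and Lemma~4.18]{cdgk}. If a class in Table \ref{tab:comp} has an odd coefficient, the pairs $(S,H)$ with $H$ numerically of that form make up one irreducible component. Otherwise they make up two, marked $+$ and $-$ according as $H$ or $H+K_S$ is divisible by $2$ in $\Pic S$. The table contains all components with $\phi\leq2$. Since $S$ is very general, it follows that
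\begin{equation}\label{eq:parity}
\ttil(H)=2\,t(H)\quad\text{for every class in Table \ref{tab:comp} with an odd coefficient.}
\end{equation}

We say that $H$ \emph{dominates} $H'$, and write $H\succeq H'$, if $H-H'$ is numerically a sum of half-fibers, possibly empty. The \emph{basic classes} of an isotropic sequence are
\[
B_1=\Delta,\quad B_2=A+\Sigma_2,\quad B_3=E_1+\Sigma_4,\quad B_4=3E_1+2E_2+E_3,\quad B_5=5E_1+3E_2.
\]

\begin{lemma}\label{lem:list}
Let $H$ be ample. For a suitable isotropic sequence, $H$ dominates a basic class or is numerically one of the classes in Table \ref{tab:comp}.
\end{lemma}

\begin{proof}
Choose the sequence with $H\cdot\Delta$ minimal, ordered so that $H\cdot E_i$ is nondecreasing. Put $\alpha_0=\Delta-E_8-E_9-E_{10}$ and $\alpha_i=E_{i+1}-E_i$ for $1\leq i\leq9$. Replacing $E_8,E_9,E_{10}$ by $E_{9,10},E_{8,10},E_{8,9}$ gives another isotropic sequence, in which $\Delta$ becomes $\Delta+\alpha_0$. Hence all the integers $c_i=H\cdot\alpha_i$ are nonnegative. The classes $\Delta,\Sigma_1,\dots,\Sigma_7,\Delta+E_{9,10},A$ form the basis dual to $\alpha_0,\dots,\alpha_9$, so
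\[
H\equiv c_0\Delta+c_1\Sigma_1+\dots+c_7\Sigma_7+c_8(\Delta+E_{9,10})+c_9A.
\]
Each of these ten classes is a sum of half-fibers. Moreover $\Sigma_5\succeq\Delta$ and $2A+E_1\succeq\Delta$, since both differences have square zero and positive degree on $\Delta$. Thus $H\succeq B_1$ unless $c_0=c_5=c_6=c_7=c_8=0$, which we now assume.

Suppose that $c_9>0$. If $c_2+c_3+c_4>0$, then $H\succeq B_2$. Otherwise $H\equiv c_9A+c_1E_1$, which is in the table or dominates $2A+E_1$.

Suppose that $c_9=0$. Then $H\equiv a_1E_1+\dots+a_nE_n$ with $a_1\geq\dots\geq a_n>0$ and $n=4$, $3$ or $2$. Such a class is in the table or dominates $B_3$, $B_4$ or $B_5$, respectively.
\end{proof}

\section{General facts on the moduli maps}\label{sec:gen}

The first lemma is standard, cf.\ \cite{beau} and \cite[\S3.4.4]{Ser}.

\begin{lemma}\label{lem:diff}
On the component of $\EC_{g,\phi}$ lying over $(S,H)$, general fibers of $\chi_{g,\phi}$ and $c_{g,\phi}$ have dimension $t(H)$.
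\end{lemma}

\begin{proof}
The stack of triples is smooth, as $H^2(\T_S)=H^2(\O_S)=H^1(S,H)=0$. Its tangent space is $H^1(\T_S\langle C\rangle)$, where $\T_S\langle C\rangle$ is the sheaf of vector fields tangent to $C$. The differential of $c_{g,\phi}$ is induced by
\[
0\longrightarrow\T_S(-C)\longrightarrow\T_S\langle C\rangle\longrightarrow\T_C\longrightarrow0,
\]
so its kernel is $H^1(\T_S(-H))$. The claim follows from generic smoothness and the finiteness of $\R_g\to\M_g$.
\end{proof}

The next two results give a criterion for injectivity. The method is that of \cite{Wa,Lv,clm,clm2}; we include the proofs.

\begin{lemma}\label{lem:unique}
Let $\Gamma$ be a smooth canonical curve of genus $n\geq5$ in the hyperplane $\Pi=\{x_0=0\}$ of $\PP^n$. Assume that the forms $x_i\,dx_j-x_j\,dx_i$ span a subspace of codimension at most one in $H^0(\Omega_\Gamma(2))$. Then any two smooth surfaces in $\PP^n$ with hyperplane section $\Gamma$ differ by a projectivity fixing $\Pi$ pointwise.
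\end{lemma}

\begin{proof}
Let $\N=\N_{\Gamma/\Pi}$, and consider the exact sequence
\[
H^0(\T_\Pi|_\Gamma(-1))\longrightarrow H^0(\N(-1))\longrightarrow H^1(\T_\Gamma(-1))\longrightarrow H^1(\T_\Pi|_\Gamma(-1)).
\]
By the Euler sequence and Max Noether's theorem, the first space is spanned by the derivations $\partial_1,\dots,\partial_n$. The last map is dual to $H^0(\Omega_\Pi|_\Gamma(2))\to H^0(\Omega_\Gamma(2))$, so its kernel has dimension at most one. Hence the span $V_0$ of the $\partial_i$ has codimension at most one in $H^0(\N(-1))$, and $h^0(\N(-1))\leq n+1$.

The bundle $\N(-1)$ is globally generated of rank $n-2$. A nonzero section of $\N(-2)$ would give $n$ independent sections of $\N(-1)$ spanning a subsheaf of rank one, whence $h^0(\N(-1))\geq n+(n-3)>n+1$. Therefore $H^0(\N(-k))=0$ for all $k\geq2$.

Let $Y\subset\PP^n$ be an integral surface with $Y\cap\Pi=\Gamma$ as schemes. Expand its local equations in powers of $x_0$ as $h_0+x_0h_1+\cdots$. The rule $h_0\mapsto h_1|_\Gamma$ defines $\nu(Y)\in H^0(\N(-1))$, which determines $Y$ modulo $x_0^2$. If two such surfaces agree modulo $x_0^k$, choose their local equations congruent modulo $x_0^k$. The differences, divided by $x_0^k$ and restricted to $\Gamma$, define a section of $\N(-k)$, which vanishes exactly when the surfaces agree modulo $x_0^{k+1}$. By induction, $\nu(Y)$ determines $Y$ to all orders along $\Gamma$, and hence determines $Y$.

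The substitution $x_0\mapsto\lambda x_0$, $x_i\mapsto x_i+\mu_ix_0$ changes $\nu(Y)$ to $\lambda\nu(Y)+\sum\mu_i\partial_i$. The cone over $\Gamma$ with vertex $(1:0:\dots:0)$ has $\nu=0$, so $\nu(Y)\notin V_0$ if $Y$ is smooth. These substitutions act transitively on $H^0(\N(-1))\setminus V_0$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:inj}
Assume that $\phi(H)\geq3$, that $\ttil(H)=0$, and that the Gaussian map
\[
\Phi_H:\textstyle\bigwedge^2H^0(X,H)\longrightarrow H^0(\Omega_X(2H)),\qquad a\wedge b\longmapsto a\,db-b\,da,
\]
is surjective. Then, for every smooth $C\in|H|$, the fiber of $\chi_{g,\phi}$ through $(S,H,C)$ is a single point.
\end{proposition}

\begin{proof}
As $H^2\geq\phi(H)^2$ by \cite[Cor.~2.7.1]{cd}, the curve $\Gamma=\pi^{-1}(C)$ has genus $n=2g-1\geq11$. By Theorem \ref{thm:SD} it is a canonical curve, cut out by a hyperplane on $X\subset\PP^n$. Consider the restriction maps
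\[
H^0(\Omega_X(2))\longrightarrow H^0(\Omega_X|_\Gamma(2))\longrightarrow H^0(\Omega_\Gamma(2)).
\]
The first is onto because $h^1(\Omega_X(1))=\ttil(H)=0$. By the conormal sequence, the cokernel of the second embeds in $H^1(\O_\Gamma(1))\simeq\CC$. Since $\Phi_H$ is onto, $\Gamma$ satisfies the hypothesis of Lemma \ref{lem:unique}.

Let $(S',H',C')$ be any point of the same fiber, with $K3$ cover $(X',\iota')$. The preimage of $C'$ in $X'$ is identified with $\Gamma$, compatibly with the involutions. Since $\Gamma$ is not hyperelliptic, every elliptic pencil on $X'$ has degree at least $3$ on it. So Theorem \ref{thm:SD} embeds $X'$ in $\PP^n$, and we may arrange that it has the same hyperplane section $\Gamma$. Lemma \ref{lem:unique} gives an isomorphism $\psi:X'\to X$ that is the identity on $\Gamma$.

The automorphism $\gamma=\iota\psi\iota'\psi^{-1}$ of $X$ fixes the ample curve $\Gamma$ pointwise, so it has finite order. It preserves the holomorphic $2$-form, since both involutions change its sign. At a point of $\Gamma$ its differential thus has finite order, determinant $1$ and an eigenvalue $1$, so it is the identity. Hence $\gamma$ is the identity, and $\psi$ descends to an isomorphism $(S',C')\simeq(S,C)$.
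\end{proof}

\section{Cohomology of twisted tangent bundles}\label{sec:tools}

In this section $H$ is ample and an isotropic sequence is fixed.

\begin{lemma}\label{lem:mono}
If $H'\succeq H$, then $\ttil(H')\leq\ttil(H)$.
\end{lemma}

\begin{proof}
We may assume that $H'=H+E$ for a half-fiber $E$. On a smooth fiber $Y$ of $f_E$, the bundle $\T_X|_Y$ is an extension of $\O_Y$ by $\O_Y$. Hence $H^0(\T_X(-H)|_Y)=0$, and $H^1(\T_X(-H-E))$ injects into $H^1(\T_X(-H))$.
\end{proof}

Our main tool is the following.

\begin{proposition}\label{prop:res}
The forms $\theta_1,\theta_2,\theta_3$ define an exact sequence
\begin{equation}\label{eq:res}
0\longrightarrow\T_S\longrightarrow\bigoplus_{i=1}^3\O_S(2E_i+K_S)\longrightarrow\O_S(2\Sigma_3)\longrightarrow0.
\end{equation}
If $h^1(S,H-2E_i)=0$ for $i=1,2,3$, or if $h^1(S,2\Sigma_3-H)=0$, then
\begin{equation}\label{eq:formula}
t(H)=h^0(S,2\Sigma_3-H)+\sum_{i=1}^3h^1(S,H-2E_i).
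\end{equation}
\end{proposition}

\begin{proof}
The classes $E_1-E_2$ and $E_1+E_2-E_3$ have negative square, hence no sections on $X$. By \eqref{eq:pencil}, the product map $\bigotimes_{i=1}^3H^0(X,E_i)\to H^0(X,\Sigma_3)$ is therefore injective. Both sides have dimension $8$, so it is bijective. As $\O_X(\Sigma_3)$ is very ample, the three pencils embed $X$ in $(\PP^1)^3$. Their differentials thus make $\T_S$ a subbundle of $\bigoplus\O_S(2E_i+K_S)$, and taking determinants identifies the quotient.

Now twist \eqref{eq:res} by $-H$. The class $2E_i+K_S-H$ has negative degree on $E_i$, so it has no sections. With Serre duality we obtain the exact sequence
\[
0\to H^0(S,2\Sigma_3-H)\to H^1(\T_S(-H))\to\bigoplus_{i=1}^3H^1(S,H-2E_i)^\vee\to H^1(S,2\Sigma_3-H),
\]
which gives \eqref{eq:formula}.
\end{proof}

Next we use $\theta_1$ alone. Its zero scheme $Z\subset X$ is finite, of length $c_2(\Omega_X(2E_1))=24$, and there is an exact sequence
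\[
0\longrightarrow\O_X(H-2E_1)\longrightarrow\Omega_X(H)\longrightarrow\I_Z(H+2E_1)\longrightarrow0.
\]
Since $H^2(X,H-2E_1)=0$, it gives
\begin{equation}\label{eq:Z}
0\leq\ttil(H)-h^1(\I_Z(H+2E_1))\leq h^1(X,H-2E_1).
\end{equation}
We write $m_+=\max\{m,0\}$.

\begin{lemma}\label{lem:kl}
If $k\geq3$ and $l\geq2$, then $\ttil(kE_1+lE_2)=(5-k)_+(5-l)_+$. Moreover $\ttil(2E_1+2E_2)\leq10$.
\end{lemma}

\begin{proof}
The map $q=(f_{E_1},f_{E_2}):X\to P=\PP^1\times\PP^1$ is a finite double cover $z^2=b$, with $b$ of bidegree $(4,4)$. In affine coordinates $(x,y)$ on $P$, the scheme $Z$ is the zero scheme of $dx$ on $X$, so it is given by $z=\partial b/\partial y=0$. Thus $q_*\I_Z=\J\oplus\O_P(-2,-2)$, with $\J=(b,\partial b/\partial y)$.

By Euler's formula, $\J$ is generated by the derivatives of $b$ with respect to the two homogeneous coordinates of the second factor. These have bidegree $(4,3)$ and finitely many common zeros, so we have the Koszul resolution
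\[
0\longrightarrow\O_P(k-6,l-6)\longrightarrow\O_P(k-2,l-3)^{\oplus2}\longrightarrow\J(k+2,l)\longrightarrow0.
\]
For $k,l\geq2$, neither the middle term nor $\O_P(k,l-2)$ has higher cohomology. For $H=kE_1+lE_2$ we get
\[
h^1(\I_Z(H+2E_1))=h^2(\O_P(k-6,l-6))=(5-k)_+(5-l)_+.
\]
Now apply \eqref{eq:Z}, where $h^1(X,H-2E_1)$ is $0$ if $k\geq3$ and $1$ if $k=l=2$.
\end{proof}

\begin{lemma}\label{lem:quadrics}
One has $\ttil(2A)=3$ and $\ttil(A+2E_1)\leq3$.
\end{lemma}

\begin{proof}
Write $E=E_1$, $F=E_{1,10}$ and $V=H^0(X,A)$, so that $A=E+F$. By Theorem \ref{thm:SD}, $X\subset\PP^5$ is the complete intersection of a three-dimensional space $I$ of quadrics. For $D=A$ or $D=2E$, the product map $V\otimes H^0(X,D)\to H^0(X,A+D)$ is onto. In the first case this is projective normality. In the second it follows from \eqref{eq:pencil}, as $H^1(X,F)=H^1(X,A)=0$. By the Euler sequence and Serre duality, $\T_{\PP^5}|_X(-A-D)$ then has $H^0=0$ and $H^1=V^\vee\otimes H^1(X,-D)$. The normal sequence becomes
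\[
0\to I^\vee\otimes H^0(X,A-D)\to H^1(\T_X(-A-D))\to V^\vee\otimes H^1(X,-D)\xrightarrow{\ \beta\ }I^\vee\otimes H^1(X,A-D),
\]
where $\beta(p\otimes\xi)(Q)=\partial_pQ\cdot\xi$ and $\partial_pQ\in V$ is the derivative of $Q$ along $p$. Taking $D=A$ gives $\ttil(2A)=3$.

Take $D=2E$. Then $H^0(X,A-2E)=0$. By \eqref{eq:pencil}, the kernel of $\xi_E$ on $V$ is the four-dimensional subspace $U=H^0(X,E)\otimes H^0(X,F)$. Hence $H^1(\T_X(-A-2E))$ is the space of $p\in V^\vee$ with $\partial_pQ\in U$ for all $Q\in I$. Equivalently, $\partial_p\partial_vQ=0$ for all $v\in U^\perp$ and $Q\in I$. The Segre relation in $U$ is a nonzero quadric $Q_0\in I$ with $\partial_vQ_0=0$ for all $v\in U^\perp$. Therefore $\ttil(A+2E)=6-\rk\mu$, where
\[
\mu:U^\perp\otimes(I/\CC Q_0)\simeq\CC^2\otimes\CC^2\longrightarrow V,\qquad v\otimes Q\longmapsto\partial_vQ.
\]
If $\rk\mu\leq2$, then $\ker\mu$ contains a nonzero decomposable tensor $v\otimes Q$. So $Q$ and $Q_0$ are independent, and are cones with vertex $[v]$ over quadrics in $\PP^4$. Any two quadrics in $\PP^4$ contain a common line, so $Q$ and $Q_0$ contain a common plane. A third generator of $I$ vanishes on a conic in this plane, and that conic lies on $X$. This is impossible, since $X$ contains no smooth rational curve. Hence $\rk\mu\geq3$.
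\end{proof}

\section{Fibers of the moduli maps for \texorpdfstring{$\phi\geq3$}{phi at least 3}}\label{sec:three}

We begin by evaluating \eqref{eq:formula}. Setting $m_i=H\cdot E_i$, we have
\[
(H-2E_i)^2=H^2-4m_i,\qquad(2\Sigma_3-H)^2=H^2+24-4(m_1+m_2+m_3).
\]

\begin{lemma}\label{lem:table}
For $H$ in the following numerical classes, $t(H)$ is as shown.
\[
\begin{array}{|l|c|c|c|c|c|}\hline
H&H^2&m_1,\dots,m_4&(H-2E_i)^2,\ i\leq3&(2\Sigma_3-H)^2&t(H)\\\hline
B_1&10&3,3,3,3&-2,-2,-2&-2&0\\
B_2&14&3,3,4,4&2,2,-2&-2&0\\
B_3&18&3,4,4,4&6,2,2&-2&0\\
B_4&22&3,4,5,6&10,6,2&-2&0\\
B_5&30&3,5,8,8&18,10,-2&-10&0\\\hline
\Sigma_4&12&3,3,3,3&0,0,0&0&1\\
2E_1+2E_2+E_3&16&3,3,4,5&4,4,0&0&1\\\hline
3E_1+E_2+E_3&14&2,4,4,5&6,-2,-2&-2&0\\
2E_1+E_2+E_3&10&2,3,3,4&2,-2,-2&2&2\\
E_1+E_2+E_3&6&2,2,2,3&-2,-2,-2&6&4\\
A&4&2,2,2,2&-4,-4,-4&4&6\\\hline
\end{array}
\]
Moreover $t(2\Sigma_3)=1$ and $t(2\Sigma_3+K_S)=t(2A+K_S)=t(4\Sigma_2+K_S)=0$.
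\end{lemma}

\begin{proof}
In each row, $H-2E_i$ has positive degree on $E_i$, and $2\Sigma_3-H$ has positive degree on $E_1$. Among these classes, those of positive square are thus ample. Those of square zero have degree $1$ on $E_1$ or $E_2$, so they are half-fibers. By \eqref{eq:RR}, all $h^1(S,H-2E_i)$ vanish except in the last row, and $t(H)=h^0(S,2\Sigma_3-H)$ is as stated. In the last row $h^1(S,2\Sigma_3-H)=0$, and \eqref{eq:formula} gives $t(H)=3+3$.

If $H\equiv2\Sigma_3$, $H\sim2A+K_S$ or $H\sim4\Sigma_2+K_S$, each $H-2E_i$ with $i\leq3$ is ample or of the form $2F+K_S$, where $F$ is the half-fiber $E_{i,10}$ or $2\Sigma_2-E_3$. So again $t(H)=h^0(S,2\Sigma_3-H)$. Here $2\Sigma_3-H$ is $0$ or $K_S$ in the first case, and has square $-8$ in the other two.
\end{proof}

\begin{proposition}\label{prop:gauss}
If $\phi(H)\geq3$ and $H$ dominates a basic class, then $\Phi_H$ is surjective.
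\end{proposition}

\begin{proof}
We first note that $2H-\Sigma_4$ and the classes $2H-3E_i$, $i\leq4$, are ample. It suffices to check this when $H$ is basic. Their squares $4(H^2+3-m_1-\dots-m_4)$ and $4(H^2-3m_i)$ are then positive by the table, and so are their degrees on $E_1$.

For $i\leq4$, the class $3(H-E_i)=H+(2H-3E_i)$ is therefore ample, of degree at least $4$ on every half-fiber. So $\phi(H-E_i)\geq2$. By Theorem \ref{thm:SD}, the products $uv$ with $u,v\in H^0(X,H-E_i)$ span $H^0(X,2H-2E_i)$. If $s_0,s_1$ is the basis of $H^0(X,E_i)$, then
\[
\Phi_H(s_0u\wedge s_1v+s_0v\wedge s_1u)=2uv\,\theta_i.
\]
Hence the image of $\Phi_H$ contains the four spaces $G_i=H^0(X,2H-2E_i)\cdot\theta_i$.

It remains to show that the $G_i$ span $H^0(\Omega_X(2H))$. Dualizing \eqref{eq:res} and pulling back gives
\[
0\longrightarrow\O_X(-2\Sigma_3)\longrightarrow\bigoplus_{i=1}^3\O_X(-2E_i)\longrightarrow\Omega_X\longrightarrow0.
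\]
Let $\delta$ denote the coboundary of any twist of this sequence. Then $G_1+G_2+G_3$ is the kernel of $\delta:H^0(\Omega_X(2H))\to H^1(X,2H-2\Sigma_3)$, so it is enough to prove that $\delta|_{G_4}$ is onto.

The class $F=\Sigma_3-E_4$ is a half-fiber, as $F^2=0$ and $F\cdot E_1=1$. The element $\delta(\theta_4)\in H^1(X,-2F)$ is nonzero, because $H^0(X,2E_4-2E_i)=0$ for $i\leq3$. It is thus a nonzero multiple of $\xi_F$. Up to a scalar, the map $a\mapsto\delta(a\theta_4)=a\,\delta(\theta_4)$ is therefore the coboundary of \eqref{eq:pencil} for the half-fiber $F$ and $D=2H-2E_4$. Its cokernel embeds in $H^1(X,D-F)=H^1(X,2H-\Sigma_4)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The ten components in the statement are those of Table \ref{tab:comp} with $\phi\geq3$. Let $(S,H)$ be very general in any other component with $\phi\geq3$. By Lemma \ref{lem:list}, $H$ dominates a basic class, so $\ttil(H)=0$ by Lemmas \ref{lem:mono} and \ref{lem:table}. By Propositions \ref{prop:gauss} and \ref{prop:inj}, each $(S,H,C)$ is the only point of its fiber. The set of points with this property is constructible and dense in the component, so $\chi_{g,\phi}$ is generically injective there.

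For the ten components we must compute $t(H)$, by Lemma \ref{lem:diff}. Lemma \ref{lem:table} settles $\E_{7,3}$, $\E_{9,3}^{(II)}$ and $\E_{13,4}^{(II)^\pm}$, and gives $t=0$ on $\E_{9,4}^-$ and $\E_{17,4}^{(IV)^-}$. Lemmas \ref{lem:quadrics} and \ref{lem:kl} then give $t(2A)=\ttil(2A)=3$ and $t(4\Sigma_2)=\ttil(4\Sigma_2)=1$. Finally, Lemma \ref{lem:kl} and \eqref{eq:parity} give $t(3E_1+3E_2)=2$ and $t(4E_1+3E_2)=1$.
\end{proof}

\section{The moduli maps on \texorpdfstring{$\EC_{g,2}$ and $\EC_{g,1}$}{EC(g,2) and EC(g,1)}}\label{sec:low}

Two infinite series of Table \ref{tab:comp} remain, and one argument treats both.

\begin{proposition}\label{prop:odd}
For $k\geq1$ one has $t(kE_1+E_2)=(9-k)_+$. For $k\geq2$ one has $t(kE_1+E_{1,10})=(4-k)_++(3-k)_+$.
\end{proposition}

\begin{proof}
Let $F$ be $E_2$ or $E_{1,10}$, and put $r=E_1\cdot F\in\{1,2\}$ and $f=f_{E_1}$. With $Z$ as in \S\ref{sec:tools}, the sheaf $W=f_*\I_Z(F+2E_1)$ is a vector bundle of rank $2r$ on $\PP^1$.

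We claim that $R^1f_*\I_Z(F+2E_1)=0$. By base change it suffices to show, for each fiber $Y$, that $\F=\I_{Z\cap Y/Y}(F)$ has $H^1=0$. Indeed, $\F$ is the quotient of $\I_Z(F+2E_1)|_Y$ by a subsheaf of finite length. For smooth $Y$ the vanishing is clear. Otherwise $Y$ is integral with one node or cusp, and $Z\cap Y$ is defined by the Jacobian ideal, which has colength at most $2$ and is not principal. So $\F$ is torsion free of rank one, is not invertible, and has $\chi(\F)\geq2r-2\geq0=\chi(\O_Y)$. It therefore has no nonzero map to $\omega_Y\simeq\O_Y$, and the claim follows by duality.

Write $W=\bigoplus_{j=1}^{2r}\O_{\PP^1}(-n_j-1)$ with $n_1\geq\dots\geq n_{2r}$. By the claim,
\[
\textstyle\sum_jn_j=-\chi(W)=24-\chi(\O_X(F+2E_1))=22-4r.
\]
For $k\geq r$ we have $h^1(X,(k-2)E_1+F)=0$ by \eqref{eq:RR}. Hence \eqref{eq:parity} and \eqref{eq:Z} give
\begin{equation}\label{eq:split}
2\,t(kE_1+F)=\ttil(kE_1+F)=h^1(W(k))=\textstyle\sum_j(n_j-k)_+.
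\end{equation}
As $n_1\geq4$, we may take $k=n_1-1$. This shows that the largest value among the $n_j$ occurs an even number of times.

If $r=1$, the sum is $18$, so $n_1=n_2=9$. If $r=2$, the sum is $14$ and $n_1=n_2\geq4$. By \eqref{eq:split} with $k=3$ and Lemma \ref{lem:quadrics}, we have $2(n_1-3)\leq\ttil(A+2E_1)\leq3$, so $n_1=4$. Since $4$ occurs an even number of times, $(n_j)=(4,4,3,3)$. In both cases \eqref{eq:split} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:diff}, we must compute $t(H)$ for the classes of Table \ref{tab:comp} with $\phi=2$.

Lemma \ref{lem:table} gives $t=6,4,2,0$ on $\E_{3,2},\E_{4,2},\E_{6,2},\E_{8,2}$. By Lemma \ref{lem:mono}, $t=0$ for all larger even $g$ as well. On $\E_{g,2}^{(I)}$, Proposition \ref{prop:odd} gives $t=3$ for $g=5$, $t=1$ for $g=7$, and $t=0$ for $g\geq9$.

Let $H\equiv kE_1+2E_2$, so that $g=2k+1$. Lemma \ref{lem:kl} and \eqref{eq:parity} give $t=3$ for $k=3$ and $t=0$ for $k\geq5$. For $k=2$ and $k=4$, note that $\theta_1$ and $\theta_2$ embed $\O_S(H-2E_1)\oplus\O_S(H-2E_2)$ in $\Omega_S(H+K_S)$. The latter bundle has $h^1=t(H)$ and Euler characteristic $H^2-10$, so
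\[
t(H)\geq h^0(S,H-2E_1)+h^0(S,H-2E_2)+10-H^2.
\]
For $k=2$, the right side is $2+2+2=6$ on the component marked $+$, and $1+1+2=4$ on the one marked $-$. For $k=4$ it is $5+3-6=2$ and $5+2-6=1$, respectively. By Lemma \ref{lem:kl}, $t(H)+t(H+K_S)$ is at most $10$ for $k=2$ and equals $3$ for $k=4$. So all four bounds are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $H\equiv(g-1)E_1+E_2$, so the fiber dimension is $(10-g)_+$ by Lemma \ref{lem:diff} and Proposition \ref{prop:odd}. The pencil $|2E_1|$ has degree $2$ on the smooth curves in $|H|$, so they are hyperelliptic. For $g\leq10$ the image of $c_{g,1}$ has dimension $(g+9)-(10-g)=2g-1$, and is therefore dense in the hyperelliptic locus.
\end{proof}

\end{document}
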